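\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Mean divisibility: optimal and uniform constants]{Optimal and uniform constants in the mean divisibility of multinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n=((m_1+\dots+m_s)n)!/((m_1n)!\cdots(m_sn)!)$ with $\gcd(m_1,\dots,m_s)=1$. Akiyama proved that the numbers $\prod_{n=1}^t a_{kn}/a_n$ $(t\ge1)$ have a least common denominator $C(k)$. We show that $\log C(k)=O(k\log k)$, and that this is best possible for every $s\ge2$. For $s\le3$, the function $C$ is bounded if and only if it is identically $1$, and this happens exactly for $(1,1)$, $(1,2,3)$ and $(1,1,M)$. For $s=4$ it can be bounded without being identically $1$. For arbitrary $s$ we give an effective criterion for both properties.
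\end{abstract}

\maketitle

\section{Uniform mean divisibility}

Let $s\ge2$, let $m_1,\dots,m_s$ be positive integers with sum $m$, and put
$$
a_n=\binom{mn}{m_1n,\dots,m_sn},\qquad R(k,t)=\prod_{n=1}^t\frac{a_{kn}}{a_n}.
$$
Akiyama \cite[Theorems 1 and 3]{Ak} proved that, for fixed $k\ge2$, the numbers $R(k,t)$ $(t\ge1)$ have a common denominator if and only if $\gcd(m_1,\dots,m_s)=1$. \emph{We assume this condition throughout}, and write $C(k)$ for the least common denominator. In his terminology, $(a_n)$ is \emph{mean divisible} if $C(k)=1$ for all $k$, and \emph{almost mean divisible} if $C(k)$ is bounded.

He showed that $(a_n)$ is mean divisible when the $m_i$ are pairwise coprime divisors of $m$ \cite[Theorem 6]{Ak}, extending an argument of Akiyama and Peth\H o \cite{AP}. In \cite[\S7]{Ak} he asked whether there are other mean divisible multinomial sequences, whether an almost mean divisible one can fail to be mean divisible, and how the mean divisible ones can be characterized. The integrality of a single factorial ratio has been studied extensively \cite{La,Bo,So}, but we know of no later work on these questions.

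The proof in \cite{Ak} allows every prime up to a constant times $k$ to divide $C(k)$, and leads to $\log C(k)=O(k^2)$. Our first result gives the optimal bound. We write $\nu_p$ for the $p$-adic valuation.

\begin{thm}\label{Main}
There is a constant $c=c(m_1,\dots,m_s)$ such that, for all $k\ge2$:
\begin{enumerate}
\item every prime divisor of $C(k)$ divides a nonzero integer $bk-a$ with $1\le b\le c$ and $|a|\le c$;
\item $\nu_p(C(k))\le cp$ for every prime $p$;
\item $\log C(k)\le c\,k\log k$.
\end{enumerate}
If $s=2$ and $(m_1,m_2)\ne(1,1)$, or if $\sum_i1/m_i<4/s^2$, then
$$
\limsup_{k\to\infty}\frac{\log C(k)}{k\log k}>0.
$$
\end{thm}

For instance, if $a_n=\binom{3n}{n}$ and $p\equiv-1\pmod{12}$ is a large prime, then $p^{(p+1)/12}$ divides $C((p+1)/2)$.

At the other extreme lies the following family. It was checked in \cite[\S7]{Ak} for $M,k\le10$, and was not known to be mean divisible for any $M\ge3$.

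\begin{thm}\label{Family}
For all positive integers $M,k,t$,
$$
\prod_{n=1}^t\binom{(M+2)kn}{Mkn,\,kn,\,kn}\bigg/\prod_{n=1}^t\binom{(M+2)n}{Mn,\,n,\,n}\in\Z .
$$
\end{thm}

This is the missing family in the classification for two and three parts.

\begin{thm}\label{Three}
For $s\le3$ the following are equivalent.
\begin{enumerate}
\item $(a_n)$ is mean divisible.
\item $(a_n)$ is almost mean divisible.
\item Up to order, $(m_1,\dots,m_s)$ is $(1,1)$, $(1,2,3)$, or $(1,1,M)$ with $M\ge1$.
\end{enumerate}
\end{thm}

Akiyama expected (1) and (2) to be equivalent for every $s$. This fails at the first value not covered by Theorem \ref{Three}.

\begin{thm}\label{Four}
The sequence $\binom{17n}{n,\,n,\,4n,\,11n}$ is almost mean divisible but not mean divisible.
\end{thm}

For general $s$ we have no list in closed form, but we have a finite criterion. Put $\mu(p)=\max_k\nu_p(C(k))$, which exists by Theorem \ref{Main}.

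\begin{thm}\label{Crit}
From $m_1,\dots,m_s$ one can compute $\mu(p)$ for each prime $p$. One can also compute integers $p_0,L$ and rational numbers $u_r,v_r$, for $r\in(\Z/L\Z)^\times$, such that
$$
\mu(p)=u_rp+v_r\qquad\text{for all primes } p>p_0,\quad p\equiv r \pmod L.
$$
The sequence is almost mean divisible if and only if all $u_r,v_r$ vanish. In that case the least common denominator of all $R(k,t)$ is $\prod_{p\le p_0}p^{\mu(p)}$. In particular, mean divisibility and almost mean divisibility are both decidable.
\end{thm}

\section{Some lemmas}

All constants depend only on $m_1,\dots,m_s$ and are effective. We write $(a,b)$ for a greatest common divisor, $\|x\|$ for the distance from $x$ to $\Z$, and $[\mathcal P]$ for $1$ or $0$ according as $\mathcal P$ holds or not.

As in \cite{Ak}, we start from Landau's function
$$
f(x)=\lfloor mx\rfloor-\sum_i\lfloor m_ix\rfloor=\sum_i\{m_ix\}-\{mx\}=\Bigl\lfloor\sum_i\{m_ix\}\Bigr\rfloor.
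$$
It has period $1$, takes values in $\{0,\dots,s-1\}$, vanishes on $[0,1/m)$, and has mean $\bar f=(s-1)/2$. Put
$$
\Sigma_t(\theta)=\sum_{n=1}^tf(n\theta),\qquad S_q(k,t)=\Sigma_t(k/q)-\Sigma_t(1/q).
$$
Legendre's formula gives
\begin{equation}\label{Leg}
\nu_p(R(k,t))=\sum_{e\ge1}S_{p^e}(k,t),\qquad \nu_p(R(pk,t))=\nu_p(R(k,t)).
\end{equation}
Suppose $(k,q)=1$. For rational $x$, the sum $f(x)+f(-x)$ depends only on the denominator of $x$. Hence $f(kn/q)-f(n/q)$ is an odd $q$-periodic function of $n$. If $t_q+\frac12$ is the distance from $t+\frac12$ to $q\Z$, it follows that
\begin{equation}\label{Fold}
S_q(k,t)=S_q(k,t_q),\qquad 0\le t_q\le t,\quad t_q<q/2.
\end{equation}

Let $Q(x)=\{x\}(1-\{x\})$. This function is even and subadditive. For $b\ge1$ define
$$
Q_{n,b}(u)=\frac{(n,b)^2}{nb}\,Q\Bigl(\frac{nu}{(n,b)}\Bigr),\qquad
F_b=\sum_iQ_{m_i,b}-Q_{m,b},\qquad F=F_1.
$$
The function $\psi(x)=\{x\}-\frac12$ has primitive $-Q/2$ and satisfies
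$\sum_{j=0}^{b-1}\psi(n(x+j/b))=(n,b)\,\psi(nbx/(n,b))$. So for real $u$,
\begin{equation}\label{Int}
\sum_{j=0}^{b-1}\int_{j/b}^{(j+u)/b}f(x)\,dx=\bar fu-\tfrac12F_b(u).
\end{equation}
Subadditivity and $\gcd(m_1,\dots,m_s)=1$ give
\begin{equation}\label{Pos}
F(u)\ge\sum_i\Bigl(\frac1{m_i}-\frac1m\Bigr)Q(m_iu)>0\qquad(0<u<1).
\end{equation}
If $b$ is one of the $m_i$ and $m/b=v/w$ in lowest terms, then discarding the other $m_i$ gives
\begin{equation}\label{Low}
F_b(u)\ge Q(u)-\frac{Q(vu)}{vw}.
\end{equation}
We also use Akiyama's integral inequality \cite[Lemma 3]{Ak}. For integers $k\ge2$ and $1/m\le u\le1/2$, it says that
\begin{equation}\label{Aki}
\int_0^u\bigl(f(kx)-f(x)\bigr)dx=\frac12\Bigl(F(u)-\frac{F(ku)}k\Bigr)>0 .
\end{equation}

\begin{lem}\label{Equi}
There are $\eta\in(0,\bar f/2]$ and an integer $H$ with the following properties.
\begin{enumerate}
\item $\Sigma_t(1/q)\le(\bar f-2\eta)t+O(1)$ for $t\le q/2$.
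\item If $\Sigma_t(\theta)<(\bar f-\eta)t$, then $\|b\theta\|\le H/t$ for some $1\le b\le H$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $F(u)=2\bar fu$ on $[0,1/m]$. By \eqref{Pos} we can choose $\eta$ with $F(u)\ge4\eta u$ on $[0,1/2]$. Comparing $\Sigma_t(1/q)$ with its integral proves (1). The inequalities of Koksma and Erd\H os--Tur\'an \cite[Chapter 2]{KN} give, for every $H_0\ge1$,
$$
|\Sigma_t(\theta)-\bar ft|\ll\frac t{H_0}+\sum_{b\le H_0}\frac1{b\|b\theta\|}.
$$
Taking first $H_0$ and then $H$ large proves (2).
\end{proof}

\begin{lem}\label{Res}
There are $\delta_0>0$ and $H_1$ with the following property. Let $k\ge2$ and $(k,q)=1$, and suppose that $q$ divides no nonzero integer $bk-a$ with $1\le b\le H_1$, $|a|\le H_1$. Then $S_q(k,t)\ge0$ for all $t$, and $S_q(k,t)\ge\delta_0q$ if $t_q\ge q/m$.
\end{lem}

\begin{proof}
By \eqref{Fold} assume $t=t_q$. If $t<q/m$, then $S_q(k,t)=\Sigma_t(k/q)\ge0$. So let $t\ge q/m$. The hypothesis forces $q>H_1$, so we may take $q$ large.

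For $k\le mH$, the claim follows from \eqref{Aki} by a Riemann sum approximation, as in \cite{Ak}. Let $k>mH$. If $\Sigma_t(k/q)<(\bar f-\eta)t$, then Lemma \ref{Equi} gives $q\mid bk-a$ with $b\le H$ and $|a|\le mH<k$. This is excluded once $H_1\ge mH$. Hence $S_q(k,t)\ge\eta t-O(1)$.
\end{proof}

The next lemma makes the problem uniform in $k$. Its point is that the high powers of $p$ in \eqref{Leg} compensate for the low ones.

\begin{lem}\label{Short}
Suppose $\nu_p(R(k,t))<0$. Then $\nu_p(R(k,t'))\le\nu_p(R(k,t))$ for some $t'\le c_0p$, where $c_0$ is a constant. If $p$ exceeds a constant, one can take $p/m\le t'<p/2$.
\end{lem}

\begin{proof}
By \eqref{Leg} assume $p\nmid k$, so that $k\ge2$. Let $q$ run over the powers of $p$. We always have $S_q\ge-(s-1)q/2$, and $S_q\ge0$ for $q>2H_1k$ by Lemma \ref{Res}. So the negative terms of \eqref{Leg} add up to at least $-2(s-1)H_1k$. By Lemma \ref{Res} again, there is a constant $c_1\ge1$ such that $t_q<q/m$ for all $q>c_1k$; otherwise the sum would be positive.

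Let $q_0\ge1$ be the largest power of $p$ not exceeding $c_1k$, and put $t'=t_{q_0}$. For $q\le q_0$ we have $S_q(k,t)=S_q(k,t')$. For $q>q_0$ we have $t_q\ge t'$, so
$$
S_q(k,t)=\Sigma_{t_q}(k/q)\ge\Sigma_{t'}(k/q)\ge S_q(k,t').
$$
We may therefore assume $t\le c_1k$. We show that this forces $t\le c_0p$.

Fix $K>\max(2H,mc_1)$. If $Kk\le q\le kt/K$, then $q>mt$ and $\|bk/q\|>H/t$ for all $b\le H$. Hence $S_q(k,t)\ge(\bar f-\eta)t$ by Lemma \ref{Equi}. There are at least $\ell=\lfloor\log_p(t/K^2)\rfloor$ such $q$, and all other terms with $q>mt$ are nonnegative. The largest $q\le mt$ contributes at least $-(\bar f-2\eta)t-O(1)$, by \eqref{Fold} and Lemma \ref{Equi}. The smaller ones together contribute at least $-(s-1)mt/p$. Thus
$$
\nu_p(R(k,t))\ge\Bigl(\ell(\bar f-\eta)-(\bar f-2\eta)-\frac{(s-1)m}p\Bigr)t-O(1).
$$
Suppose $t>c_0p$ with $c_0$ large. Then the coefficient of $t$ is at least $\eta/2$: for $p\ge2(s-1)m/\eta$ because $\ell\ge1$, and for the remaining primes because $\ell$ is large. The valuation is then positive, a contradiction.

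Finally let $p>mc_0$. For $t\le c_0p$ and $e\ge2$, the term $S_{p^e}(k,t)=\Sigma_t(k/p^e)$ is nonnegative and nondecreasing in $t$. So we can replace $t$ by $t_p<p/2$, and negativity requires $t_p\ge p/m$.
\end{proof}

The last lemma produces denominators.

\begin{lem}\label{Obs}
Let $b\ge2$, and let $u$ be rational with $0<u<\min(1,b/m)$.
\begin{enumerate}
\item If $F_b(u)>F(u)$, then $\limsup\log C(k)/(k\log k)>0$.
\item If $F_b(u)=F(u)$ and $f(u)\ge1$, then $C(k)$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
By Dirichlet's theorem there are arbitrarily large primes $p=N-1$ such that $N$ is divisible by $b$, $m$ and all $m_i$, and $uN/b\in\Z$. Put $k=N/b$ and $t=uN-1$.

The function $f$ is constant on $[x/N,(x+1)/N)$ for each integer $x$, and this interval contains $x/p$ if $0\le x<p$. Write $n\in[0,t]$ as $bi+j$ with $0\le j<b$ and $0\le i<uN/b$. The least residue of $kn$ modulo $p$ is $i+jN/b$. By \eqref{Int},
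$$
S_p(k,t)=N\sum_{j=0}^{b-1}\int_{j/b}^{(j+u)/b}f-N\int_0^uf=\frac N2\bigl(F(u)-F_b(u)\bigr).
$$
The next index $n=uN$ contributes $f(u/b)-f(u)=-f(u)$. For large $p$ we have $k(t+1)/p^2<1/m$, so the higher powers of $p$ contribute nothing to \eqref{Leg}. In case (1) we get $\nu_p(C(k))\gg p$, and in case (2) we get $p\mid C(k)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Part (1) is trivial for $p\mid k$. For $p\nmid k$ it follows from \eqref{Leg} and Lemma \ref{Res}. By Lemma \ref{Short},
$$
\nu_p(C(k))\le\sum_{e\ge1}\Sigma_{\lfloor c_0p\rfloor}(1/p^e).
$$
Only the boundedly many terms with $p^{e-1}\le mc_0$ can be nonzero, and each is $O(p)$. This proves (2). Let $\Pi(k)$ be the product of the nonzero numbers $|bk-a|$ in (1). Its prime factors are $O(k)$, so
$$
\log C(k)\ll\sum_{p\mid\Pi(k)}p\log p\ll k\log\Pi(k)\ll k\log k .
$$

For the lower bounds we apply Lemma \ref{Obs}(1) with $b=\max m_i$. First let $s=2$ and $m_1<m_2=b$. Choose $1\le j\le b/2$ with $m_1j\equiv\pm1\pmod b$, and put $u=j/b\le1/2<b/m$. Then
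$$
F(u)=\Bigl(\frac1{m_1}-\frac1m\Bigr)Q(1/b)<Q(u)\le Q(u)+\frac{F(u)}b=F_b(u).
$$

Now let $s\ge3$ and $\sum1/m_i<4/s^2$. Choose a positive rational $u<1/s\le b/m$ with $u^2>\frac14\sum1/m_i$, so that $F(u)<u^2$. If $w=1$ in \eqref{Low}, then $2\le v\le s$ and $F_b(u)\ge(v-1)u^2\ge u^2$. If $w\ge2$, then $F_b(u)\ge Q(u)/2\ge u^2$. \qed

\section{Proof of Theorem \ref{Family}}

We show that $S_q(k,t)\ge0$ for every prime power $q$ and every $k$ prime to $q$. We may assume $0<k<q$ and $1\le t<q/2$.

Put $h=M+1$ and $\Lambda=\{(x,y)\in\Z^2:y\equiv hx \pmod q\}$. For $0<x<q$, let $N(x)$ be the number of points $(x,y)\in\Lambda$ in the cone $|y|\le x$. Then $N(x)\le1$ for $x<q/2$, and $N(x)\ge1$ for $x\ge q/2$. Let $\fr\theta\in(0,1]$ denote the representative of $\theta$ modulo $1$. Measuring the distance between the lattice points just above and just below the cone gives
$$
N(x)+1=2x/q+\fr{(h-1)x/q}+\fr{-(h+1)x/q}.
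$$
Hence $N(x)=\lfloor2x/q+\fr{Mx/q}\rfloor=f(x/q)+[q\mid Mx]$. Set
$$
\alpha=k/q,\qquad\beta=\fr{(h-1)k/q},\qquad\gamma=\fr{-(h+1)k/q},
$$
and, for $0<n<q$,
$$
g(n)=N(kn\bmod q)=2\fr{n\alpha}+\fr{n\beta}+\fr{n\gamma}-1=\lfloor2\fr{n\alpha}+\fr{n\beta}\rfloor.
$$
For $0<n<\ell<q$ we then have
\begin{multline}\label{Pair}
g(n)+g(\ell-n)=g(\ell)-1+2[\fr{n\alpha}\ge\fr{\ell\alpha}]\\
+[\fr{n\beta}\ge\fr{\ell\beta}]+[\fr{n\gamma}\ge\fr{\ell\gamma}].
\end{multline}
Moreover $S_q(k,t)=A-B$, where
$$
A=\sum_{n\le t}g(n),\qquad B=\sum_{n\le t}N(n).
$$
Thus $B$ is the size of $P=\{(x,y)\in\Lambda:1\le x\le t,\ |y|\le x\}$.

We prove $A\ge B$ for every integer $h$. Replacing $h$ by $-h$ interchanges $\beta$ and $\gamma$ and preserves $N$ and $g$. Suppose that $A<B$, with $t$ minimal. Then
$$
N(t)=1,\qquad g(t)=0,\qquad A=B-1.
$$

\medskip
\emph{Step 1. We have}
\begin{equation}\label{Sig}
\sigma:=t-2A\ge2.
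\end{equation}
If all zeros of $N$ were in $[1,t]$, there would be $t-B$ of them, and $A\ge B$ would follow. So there is a least zero $x>t$. The cone is closed under addition, so $N(n)+N(x-n)\le1$ for $0<n<x$. Hence $B+(x-1-t)\le(x-1)/2$, and $B\le t/2$.

\medskip
\emph{Step 2. Farey approximation.}
For $\theta\in\{\alpha,\beta,\gamma\}$, let $j/b$ be the largest reduced fraction strictly below $\theta$ with $b\le t$. Write $b_\theta=b$ and $\theta=j/b+\delta$. Then
\begin{equation}\label{Far}
\fr{n\theta}=\{nj/b\}+n\delta\quad(1\le n\le t),\qquad\delta\ge\frac1{bq}.
\end{equation}

If $b_\alpha=1$, then $kn<q$ and $g(n)=N(kn)\ge N(n)$ for all $n\le t$, which is impossible. So let $b=b_\alpha\ge2$, and write $t=Kb+r$ with $K\ge1$ and $0\le r<b$. Since $g(n)\ge1$ whenever $\{nj/b\}\ge1/2$,
\begin{equation}\label{Half}
A\ge K\lfloor b/2\rfloor+\max(0,\,r+1-\lceil b/2\rceil)\ge\frac{t-1}3 .
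\end{equation}
For $b=2$ and $b=4$ the middle expression is at least $(t-1)/2$, contrary to \eqref{Sig}. Thus $b_\alpha=3$ or $b_\alpha\ge5$.

\medskip
\emph{Step 3. We have}
\begin{equation}\label{Pick}
qA<2t(t-1).
\end{equation}
If $N(2)\ge1$, the zeros of $N$ are odd numbers below $q/2$. Then $g(n)$, $g(t-n)$ and $g(t)$ cannot all vanish, so $A\ge(t-1)/2$, contrary to \eqref{Sig}. Hence $N(1)=N(2)=0$. If $P$ lay on a line through the origin, we would get $B\le\lfloor t/3\rfloor\le A$ by \eqref{Half}.

So the convex hull of $P\cup\{0\}$ is a polygon. By Pick's theorem its area is at least $(B-1)q/2=Aq/2$. It lies in the convex hull of $0$, $(t-1,\pm(t-1))$ and the point of $P$ with $x=t$, which has area $t(t-1)$. If the two hulls coincided, $P$ would meet both lines $y=\pm x$. Then $q\mid(h-1)x$ and $q\mid(h+1)x'$ for some $0<x,x'<q/2$. This is impossible, because $q$ is a prime power and $(h-1,h+1)\le2$.

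\medskip
\emph{Step 4. One of $b_\beta,b_\gamma$ equals $1$.}
Put $\rho_\theta=\sum_{n\le t}(1-2\fr{n\theta})$ and $z=t(t+1)/q$. The definition of $g$, together with \eqref{Half} and \eqref{Pick}, gives
\begin{equation}\label{Rho}
t+\sigma=2\rho_\alpha+\rho_\beta+\rho_\gamma,\qquad
z>\frac A2+\frac A{t-1}\ge\frac{t-\sigma}4+\frac13 .
\end{equation}
Let $b=b_\theta$ and $t=Kb+r$ with $0\le r<b$. In \eqref{Far}, the last $r$ values of $nj$ are distinct and nonzero modulo $b$. Hence
\begin{equation}\label{Rho2}
\rho_\theta\le K+\frac{r(b-1-r)}b-\frac zb.
\end{equation}
For $b=2,3,4,5$, the first two terms add up to at most $t/2$, $t/3$, $(t+1)/4$, $(t+2)/5$ respectively. For $b\ge6$ they add up to at most $(3t+10)/16$. To see this it suffices to take $K=1$, when the claim reads $3b^2-(13r+6)b+16r(r+1)\ge0$. This is clear for $r=0$, and the discriminant is negative for $r\ge1$.

Put $T=3t+\sigma$, so that $t-z<T/4$ and $T\ge3b+2$. We obtain
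\begin{equation}\label{Rho3}
\rho_\theta\le\frac T8\ \ (b=2),\qquad
\rho_\theta\le\frac{T+1}{12}\ \ (b\ge3),\qquad
\rho_\theta\le\frac{T+8}{16}\ \ (b\ge5).
\end{equation}
By symmetry assume $b_\beta\le b_\gamma$, and suppose $b_\beta\ge2$. Each of the following cases contradicts \eqref{Sig}.
\begin{itemize}
\item If $b_\beta\ge3$, then $t+\sigma\le(T+1)/3$, so $\sigma\le1/2$.
\item If $b_\beta=b_\gamma=2$, then $g(n)\ge1$ for all odd $n\le t$, so $\sigma\le0$.
\item If $b_\beta=2$ and $b_\alpha=3$, then $g(n)\ge\lfloor2\{nj/3\}+\{n/2\}\rfloor$ with $j=1$ or $2$. This lower bound repeats the block $1,1,0,0,1,0$ or $1,0,0,1,1,0$, so $\sigma\le1$.
\item If $b_\beta=2$, $b_\gamma\ge3$ and $b_\alpha\ge5$, then $t+\sigma\le(T+8)/8+T/8+(T+1)/12$, so $\sigma\le13/8$.
\end{itemize}
From now on $b_\beta=1$, that is, $t\beta\le1$.

\medskip
\emph{Step 5. The case $\beta=1/q$.}
To $(x,y)\in P$ attach the index $\ell=x-y$. Then $k\ell\equiv-x\pmod q$, so these indices are distinct and lie in $(0,q)$. Moreover
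$$
\fr{\ell\alpha}=1-x/q,\qquad g(\ell)=\lfloor2-(x+y)/q\rfloor\ge1 .
$$
Since $A<B$, some index exceeds $t$. Fix $(x,y)\in P$ with $\ell>t$ and $x$ minimal. Put $e=x+y\ge0$ and $I=\{\ell-t,\dots,t\}$, so that $|I|=2(t-x)+e+1$.

If $e>0$, then $g(\ell)=1$ and $\fr{\ell\gamma}=e/q$. If $e=0$, then $g(\ell)=2$. In both cases \eqref{Pair} gives
$$
g(n)+g(\ell-n)\ge1+2[\fr{n\alpha}>1-x/q]-[\fr{n\gamma}<e/q]\qquad(n\in I).
$$
As $n$ runs from $1$ to $q$, the number $q\fr{n\gamma}$ runs $D$ times through $D,2D,\dots,q$, where $D=(h+1,q)$. So the last bracket is nonzero at most $e$ times. Summing over $I$ and using integrality,
$$
\sum_{n\in I}g(n)\ge(t-x+1)+\#\{n\in I:\fr{n\alpha}>1-x/q\}.
$$
At most $t-x+1$ points of $P$ have abscissa $\ge x$. Every other point of $P$ has index $\ell'\le t$. Either $\ell'\in I$ and it is counted in the last term, or $\ell'<\ell-t$ and $g(\ell')\ge1$. Hence $A\ge B$, a contradiction.

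\medskip
\emph{Step 6. Now $\beta\ge2/q$. We show that $b_\alpha\nmid t$ and $b_\alpha\ge5$.}
Suppose $t=Kb$ with $b=b_\alpha$. By \eqref{Sig} and \eqref{Half}, $b$ is odd. Consider the $K$ indices $n\le t$ with $\{nj/b\}=(b-1)/(2b)$, and let $E$ of them have $g(n)\ge1$. Then $2A\ge K(b-1)+2E$, so $0\le E\le K/2-1$ and $t\ge6$.

By \eqref{Far}, the other $K-E$ indices satisfy $2n/(bq)+2n/q<1/b$, that is, $(2b+2)n<q$. One of them is at least $(K-E-1)b+1$. Thus \eqref{Pick} gives
$$
2t(t-1)>(b+1)\bigl((K-E-1)b+1\bigr)\bigl(K(b-1)+2E\bigr).
$$
The right side decreases for real $E\ge0$. So it is at least its value at $E=K/2-1$, which is $(b+1)(t^2-4)/2\ge2(t^2-4)$. This forces $t<4$, a contradiction.

Since $g(t)=0$,
\begin{equation}\label{Tau}
2\fr{t\alpha}+t\beta+\fr{t\gamma}=1 .
\end{equation}
By \eqref{Half} and \eqref{Pick} we have $t\beta>1/3$, so $\fr{t\alpha}<1/3$. If $b_\alpha=3$, this would force $3\mid t$. Hence $b_\alpha\ge5$.

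\medskip
\emph{Step 7. The number $b_\gamma$ is a proper divisor of $t$.}
Let $J_\theta$ be the number of $n\in[1,t-1]$ with $\fr{n\theta}<\fr{t\theta}$. The corresponding points $(n,\fr{n\theta})$, together with $(0,0)$ and $(t,\fr{t\theta})$, belong to a lattice of determinant $1$. They lie in a parallelogram of area $(t-1)\fr{t\theta}$. If they are not collinear, Pick's theorem gives
\begin{equation}\label{Rank}
J_\theta\le2(t-1)\fr{t\theta}.
\end{equation}
If they are collinear, then $\delta=\min_{n\le t}\fr{n\theta}/n$ is attained at $n=t$. In that case $b_\theta\mid t$ and $J_\theta=t/b_\theta-1$. So \eqref{Rank} holds unless $b_\theta$ is a proper divisor of $t$. In particular it holds for $\alpha$.

Sum \eqref{Pair} over $n$, with $\ell=t$. Since $J_\beta=t-1$, we get $A=t-1-J_\alpha-J_\gamma/2$. If \eqref{Rank} held for $\gamma$, then \eqref{Tau} would give $A\ge(t-1)t\beta$, contrary to \eqref{Pick}.

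\medskip
\emph{Step 8. Conclusion.}
Write $\gamma=j/b+\delta$ with $b=b_\gamma$, and $t=Kb$ with $K\ge2$. We have $\rho_\beta\le t-2z$ and $\rho_\gamma\le K-z/b$, while $\rho_\alpha\le(T+8)/16$ by \eqref{Rho3}. Substituting in \eqref{Rho} gives
$$
\Bigl(\frac38-\frac1{4b}\Bigr)\sigma<\frac{K(6-b)}8+\frac13 .
$$
Hence $b\le5$.

Put $\lambda=\beta+\delta$. Then $b\lambda\ge(2b+1)/q$, and $t\lambda<1$ by \eqref{Tau}. Since $2\alpha+\beta+\gamma\in\Z$, we have $\alpha=d/(2b)-\lambda/2$ for an integer $d\equiv-j\pmod b$. Let $i_n\in\{1,\dots,2b\}$ be the residue of $dn$ modulo $2b$. For $n\le t$,
$$
\fr{n\alpha}=\frac{i_n}{2b}-\frac{n\lambda}2+[i_n\le nb\lambda],\qquad
g(n)=[i_n>b]+2[i_n\le nb\lambda].
$$
From $g(t)=0$ we get $i_t=b$. Hence $d$ and $K$ are odd, $(d,2b)=1$, and $K\ge3$. Among any $2b$ consecutive indices, exactly $b$ have $i_n>b$. Therefore
$$
\sigma=b-2\,\#\{n\le b:i_n>b\}-4\,\#\{n\le t:i_n\le nb\lambda\}.
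$$
Since $\sigma\ge2$ and $b\le5$, we have $b\ge2$ and the last set is empty. Inspection of the first set leaves only $d\equiv1\pmod{2b}$, or $b=4$ and $d\equiv3\pmod 8$. In either case $i_n=1$ for some $n\le b$, and hence for some $n\in(t-b,t]$. For this index $nb\lambda<1$, so $q>(2b+1)(t-b+1)$. As $A\ge(t-b)/2$, inequality \eqref{Pick} yields
$$
(2b+1)\cdot\frac{t-b+1}{t-1}\cdot\frac{t-b}t<4 .
$$
The left side increases with $t\ge3b$, so $(2b+1)^2<18b-6$. Thus $b=2$, and the displayed inequality forces $t=6$.

Now $A=2$, $q<30$, and $k/q=1/4-\lambda/2$ with $5/(2q)\le\lambda<1/10$. So $q/5<k\le(q-5)/4$, which leaves only $q=29$, $k=6$, $\beta=2/29$. Then $h\equiv11$ and $6h\equiv8\pmod{29}$, so $N(6)=0$. This contradicts $N(t)=1$. \qed

\section{Proof of Theorem \ref{Three}}

The cases $(1,1)$ and $(1,2,3)$ are mean divisible by \cite[Theorem 6]{Ak}. With Theorem \ref{Family}, this shows that (3) implies (1). Clearly (1) implies (2). For $s=2$, Theorem \ref{Main} shows that (2) implies (3).

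Let the parts be $X\le Y\le Z$, with $Y\ge2$ and $(X,Y,Z)\ne(1,2,3)$. It remains to find $b$ and $u$ to which Lemma \ref{Obs} applies. We take $b=Z$ unless otherwise stated.

\smallskip
\emph{Case $X\ge2$, $Z>X+Y$.} Take $u=1/2$. In \eqref{Low} we have $vw\ge6$, so $4F_Z(u)\ge5/6$. On the other hand,
$$
4F(u)\le\sum_{m_i\text{ odd}}\frac1{m_i}\le\frac13+\frac13+\frac17<\frac56.
$$

\emph{Case $X\ge2$, $Z<X+Y$.} Take $u=1/3$. Now $2<m/Z<3$, so $vw\ge10$ and $\frac92F_Z(u)\ge9/10$. This is strict if $X=2$, since then $Q_{X,Z}(u)>0$. Also
$$
\frac92F(u)=\sum_{3\nmid m_i}\frac1{m_i}-\frac{[3\nmid m]}m.
$$
This is at most $3/4$ if $X\ge3$. If $X=2$, it is at most $9/10$. That is clear for $Y\ge5$, and is checked directly for the remaining triples $(2,2,3)$, $(2,3,3)$, $(2,3,4)$, $(2,4,5)$.

\smallskip
\emph{Case $X\ge2$, $Z=X+Y$.} The parts are pairwise coprime. Choose $0<j<Z/2$ with $Xj\equiv\pm1\pmod Z$, and put $u=j/Z$. Then
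$$
F(u)=\frac{Z-1}{XYZ},\qquad F_Z(u)=u^2+\frac{F(u)}Z .
$$
Since $Xj\ge Z-1$ and $X<Y$, we have $u^2>(1-1/Z)F(u)$. So $F_Z(u)>F(u)$.

\smallskip
\emph{Case $X=1$, $Y=Z$.} For $u=1/3$ we have $F_Z(u)\ge2Q(u)>F(u)$.

\smallskip
\emph{Case $X=1$, $Y<Z$.} The numbers
$$
d=(Z,m)=(Z,Y+1),\qquad d'=(Y,m)=(Y,Z+1),\qquad d_0=(Y,Z)
$$
are pairwise coprime. If $m<dY$, take $b=Y$ and $u=1/d$. Then $F_Y(u)=(1+1/Y)Q(u)=F(u)$ and $f(u)=1$, so Lemma \ref{Obs}(2) applies. The same argument, with $Y$ and $Z$ interchanged, works if $m<d'Z$.

So assume $m\ge dY$ and $m\ge d'Z$. If $Z=Y+1$, the first inequality gives $Y=2$, which was excluded. Hence $m<2Z$ and $d'=1$. At $u=j/Y$,
\begin{multline}\label{Grid}
Z\bigl(F_Z(u)-F(u)\bigr)=Q(u)-Q(Zu)+\frac{d_0^2}YQ(j/d_0)\\
+\frac ZmQ(mu)-\frac{d^2}mQ(mu/d).
\end{multline}
The mean of $Q(nj/Y)$ over $j$ modulo $Y$ is $(1-(n,Y)^2/Y^2)/6$. So six times the mean of \eqref{Grid} is
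\begin{equation}\label{Avg}
(d_0^2-1)\Bigl(\frac1Y+\frac1{Y^2}\Bigr)+\frac{Z-d^2}m\Bigl(1-\frac1{Y^2}\Bigr).
\end{equation}
If this is positive, then by evenness $F_Z(u)>F(u)$ for some $u=j/Y$ with $0<u\le1/2<Z/m$, and we are done.

We may therefore assume $Z\le d^2$. Write $Y+1=dy$ and $Z=dz$, so that $y<z\le d$. The inequality $m\ge dY$ becomes $z+1\ge y(d-1)$. For $y\ge2$ this forces $(Y,Z)$ to be the pair $5,9$, for which $d'\ne1$. Hence $y=1$, $d=Y+1$, and $z\in\{Y-1,Y,Y+1\}$.

If $z=Y-1$, then $d'=Y\ne1$. If $z=Y$, then $d_0=Y$ and \eqref{Avg} is positive. If $z=Y+1$, take $u=1-1/Y$, which is less than $Z/m=(Y+1)/(Y+2)$. Then \eqref{Grid} vanishes and $f(u)=\lfloor2u\rfloor=1$, so Lemma \ref{Obs}(2) applies. \qed

\section{Proof of Theorem \ref{Four}}

We have $\nu_7(a_1)=1$ and $\nu_7(a_2)=0$. So $7\mid C(2)$, and the sequence is not mean divisible. By Theorem \ref{Main}(2), it remains to show that no large prime divides any $C(k)$.

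Suppose that a large prime $p$ does. By Lemma \ref{Short}, there are $k\ge2$ prime to $p$ and $t$ with $u=t/p\in[1/17,1/2]$ and $S_p(k,t)<0$. By Lemma \ref{Res}, $bk-a=jp$ with $a,b$ bounded and $b\ge1$. As $p$ is large, $a\ne0$ and we may assume $(a,b)=1$. Then $(j,b)=1$.

On each residue class of $n$ modulo $b$, the sum of $f(kn/p)=f(jn/b+an/(bp))$ is a Riemann sum. So \eqref{Int} gives
$$
S_p(k,t)=\frac p2\Bigl(F(u)-\frac{F_b(au)}a\Bigr)+O(1).
$$
If $a=b=1$, then $S_p(k,t)=0$. For every other pair we show that the continuous function in parentheses is positive on $[1/17,1/2]$. This gives a contradiction for large $p$.

For $b=1$, use \eqref{Aki} if $a\ge2$ and \eqref{Pos} if $a<0$. For $b\ge2$, subadditivity gives
$$
\frac{|F_b(au)|}{|a|}\le\max\Bigl(\sum_iQ_{m_i,b}(u),\ Q(u)\Bigr),
$$
while \eqref{Pos} reads
$$
F(u)\ge\frac{32}{17}Q(u)+\frac{13}{68}Q(4u)+\frac6{187}Q(11u).
$$
In particular $F(u)>Q(u)$. If $b\ge3$, then
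$$
\sum_iQ_{m_i,b}(u)\le\frac{2+(4,b)+(11,b)}b\,Q(u)\le\frac74Q(u)<F(u).
$$
If $b=2$, the sum equals $Q(u)+Q(2u)/2+Q(11u)/22$. Using $Q(11u)\le11Q(u)$, we see that $F(u)$ exceeds it by at least
$$
\frac{25}{34}Q(u)+\frac{13}{68}Q(4u)-\frac12Q(2u)
\ge\frac u{34}\bigl(43u-9+26\max(0,1-4u)\bigr).
$$
This is positive for $0<u\le1/2$. \qed

\section{Computation of the uniform constant}

Here we prove Theorem \ref{Crit}. The first step views minimization over $k$ as a shortest path problem in a finite automaton. This idea is familiar from digit sums of multiples; see for example \cite{CL}.

\smallskip
\emph{A fixed prime.} Fix $p$ and $t$. Let $k=\sum_{e=0}^{\ell-1}k_ep^e$, written in base $p$ with $\ell$ digits, be the least positive integer minimizing $\nu_p(R(k,t))$. By \eqref{Leg}, $k_0\ne0$. Define the \emph{state}
$$
\mathbf s_e=\bigl(\lfloor n\{k/p^e\}\rfloor\bigr)_{1\le n\le mt}.
$$
It records the half-open Farey interval of order $mt$ containing $\{k/p^e\}$, and it determines $\Sigma_t(k/p^e)$. Since $\{k/p^{e+1}\}=(k_e+\{k/p^e\})/p$, the state $\mathbf s_{e+1}$ is determined by $\mathbf s_e$ and $k_e$.

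Suppose $\mathbf s_e=\mathbf s_{e'}$ with $1\le e<e'\le\ell$. Deleting the digits $k_e,\dots,k_{e'-1}$ gives a smaller positive integer, and only removes nonnegative terms from $\sum_e\Sigma_t(k/p^e)$. This contradicts the choice of $k$. Hence $\mathbf s_1,\dots,\mathbf s_\ell$ are distinct, and $\ell\le(mt)^2$. By Lemma \ref{Short} only $t\le c_0p$ need be considered, so $\mu(p)$ is computable.

\smallskip
\emph{Large primes.} Let $p$ be large and $\mu(p)>0$. By Lemma \ref{Short}, $\mu(p)=-\nu_p(R(k,t))$ for some $t\in[p/m,p/2)$, with $k$ chosen as above. For every $e\ge1$,
$$
\Sigma_t(k/p^e)<\Sigma_t(1/p)<(\bar f-\eta)t.
$$
Put $D=H!$. Lemma \ref{Equi} gives $\|Dk/p^e\|=O(1/p)$ for all $e\ge1$. Therefore, in the balanced expansion
$$
Dk=\sum_{e\ge0}\alpha_ep^e,\qquad|\alpha_e|<p/2,
$$
all the digits $\alpha_e$ are bounded.

Now $Dk/p^e\equiv\alpha_{e-1}/p+O(p^{-2})\pmod1$. So the points $k/p^e$ lie in boundedly many arcs of $\mathbb R/\Z$ of length $O(p^{-2})$. Farey fractions of order $mt$ are at least $(mp)^{-2}$ apart, so only boundedly many states occur. Since $\mathbf s_1,\dots,\mathbf s_\ell$ are distinct, $\ell$ is bounded.

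We conclude that there is a computable finite set $\mathcal K\subset D^{-1}\Z[x]$ of polynomials with positive leading coefficient such that, for large primes $p$,
\begin{equation}\label{Mu}
\mu(p)=\max\Bigl(0,\ \max_{\substack{\kappa\in\mathcal K\\ \kappa(p)\in\Z}}\ \max_{t<p/2}
\Bigl(\Sigma_t(1/p)-\sum_{e=1}^{\deg\kappa+1}\Sigma_t(\kappa(p)/p^e)\Bigr)\Bigr).
\end{equation}
The terms with $e>\deg\kappa+1$ vanish and have been omitted.

\smallskip
\emph{Periodicity.} Regard $p$ in \eqref{Mu} as a large integer variable in a fixed class modulo $D$. Each argument of $\Sigma_t$ is then congruent modulo $1$ to $j/D+\varepsilon(p)$. Here $j$ is fixed, and $\varepsilon$ is a rational function over $\mathbb Q$ with $\varepsilon(p)=O(1/p)$. For $n<p/2$ in a fixed class modulo $D$, the value $f(nj/D+n\varepsilon(p))$ is determined by finitely many comparisons of $n\varepsilon(p)$ with fixed rational numbers $\xi$.

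If $\xi=0$ or $\varepsilon(p)=O(p^{-2})$, the outcome of such a comparison is constant for large $p$. Otherwise $\xi/\varepsilon(p)=up+v+o(1)$ with $u,v\in\mathbb Q$, and the error has constant sign, possibly zero, for large $p$. Since $n-up-v$ has bounded denominator, the comparison is then equivalent to a linear inequality in $n$ and $p$.

Thus each $\Sigma_t$ in \eqref{Mu} is a fixed integer combination of counts of integers in a residue class and an interval, whose endpoints are piecewise linear in $p$ and $t$. Beyond a computable bound, the right side of \eqref{Mu} is therefore a function of $p$ defined by an explicit formula of Presburger arithmetic, the first order theory of $(\Z,+,<)$.

By Presburger's effective quantifier elimination (see \cite[\S3]{Wo}), the graph of this function is a computable Boolean combination of linear inequalities and congruences. Such a function of one variable is eventually linear on each class modulo some $L$, and all the data are computable. This proves the formula for $\mu(p)$. The remaining assertions follow from it by Dirichlet's theorem, since each $\mu(p)$ is finite. \qed

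\section{Questions}

The procedure behind Theorem \ref{Crit} is far from practical, and several questions remain.

\begin{itemize}
\item Is there an explicit list, like that of Theorem \ref{Three}, for $s=4$?
\item If $\mu(p)$ is bounded, Theorem \ref{Main}(1) shows that $C(k)$ grows at most polynomially. If $\mu(p)$ is unbounded, must $\limsup\log C(k)/(k\log k)$ be positive?
\item Multiplying the sequences of Theorem \ref{Family} for $M,M+2,M+4,\dots$ shows that $(1,\dots,1,M)$ is mean divisible for any positive even number of ones. Is $(1,1,1,M)$ mean divisible for every $M$?
\end{itemize}

\end{document}
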